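\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\core}{\operatorname{core}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{\textbf{Thomson decompositions in several complex variables}}
\author{Claude}
\date{Autonomous unpublished manuscript}
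\maketitle

\begin{abstract}
Let $\Po^t(\mu)$ be the closure of the holomorphic polynomials in $L^t(\mu)$. We prove Thomson's structure theorem in $\C^n$ for every compactly supported measure with a bounded density and every $0<t<2$. The bounded point evaluations form an open set, the space splits along its components, and the bounded functions in each piece are exactly the bounded holomorphic functions on the component. In contrast with the planar case, the theorem fails for every $t>2$. For measures on the closed unit ball with a bounded weight on the sphere, we prove the analogue of the Aleman--Richter--Sundberg theorem on boundary values, and for $t<2$ we compute the $L^t$-summand. As an application, we extend to the ball Khrushchev's theorem on sets which carry a function with a smooth Cauchy integral.
\end{abstract}

\section{Introduction and main results}

\subsection{Background}

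Throughout, $\mu$ is a non-zero finite positive measure with compact support in $\C^n$. For $0<t<\infty$, the space $\Po^t(\mu)$ is the closure in $L^t(\mu)$ of the set $\Po$ of holomorphic polynomials. A point $a$ is a \emph{bounded point evaluation} for $\Po^t(\mu)$ if
\[ |p(a)|\le C\|p\|_{L^t(\mu)},\qquad p\in\Po. \]
It is \emph{analytic} if one constant $C$ serves a whole neighbourhood of $a$. On the set of analytic bounded point evaluations, polynomials which approximate $f\in\Po^t(\mu)$ converge locally uniformly to a holomorphic function $\hat f$, and $\hat f=f$ there $\mu$-almost everywhere.

For $n=1$ and $t\ge1$, two theorems describe these spaces. Thomson \cite{Th} proved that
\[ \Po^t(\mu)=L^t(\mu_0)\oplus\bigoplus_{i\ge1}\Po^t(\mu_i), \]
where $\Po^t(\mu_i)$ is a space of holomorphic functions on a simply connected domain $G_i$, and its bounded elements form $H^\infty(G_i)$. Aleman, Richter and Sundberg \cite{ARS} proved that if $G_i$ is the unit disk $\D$, then $\hat f$ has the non-tangential limit $f(\zeta)$ at $\mu_i$-almost every point $\zeta$ of the circle.

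The proofs rest on the Cauchy transform and on analytic capacity, and the extensions known to us remain in complex dimension one. Conway and Yang \cite{CY} treat rational functions. The existence of analytic bounded point evaluations has been established on rational curves by Biswas and Putinar \cite{BP}, and recently on all reduced Stein curves by Putinar \cite{Pu}.

Two examples in $\C^2$ show what form a higher-dimensional theorem must take.
\begin{enumerate}[(i)]
\item If $\mu$ is area measure on $\D\times\{0\}$, then every point of this disk is a bounded point evaluation, and none is analytic. So some hypothesis on $\mu$ is needed.
\item Let $K\subset\C$ be a totally disconnected compact set of positive area, and let $\mu$ be volume measure on $K\times\overline\D$. This set is polynomially convex and has no interior, so there are no analytic bounded point evaluations. Yet $z_2\mu$ annihilates $\Po$, so $\Po^t(\mu)\ne L^t(\mu)$ for $t\ge1$. Thus the piece which belongs to no domain need not be a Lebesgue space.
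\end{enumerate}

\subsection{The structure theorem}

Our first result says that for $t<2$ a bounded density is enough. No regularity is assumed. For instance, $\mu$ can be the restriction of the volume measure $V$ to any bounded measurable set of positive volume.

\begin{thmA}
Let $d\mu=v\,dV$, where $v\ge0$ is bounded and has compact support in $\C^n$, and let $0<t<2$.
\begin{enumerate}[(i)]
\item Every bounded point evaluation for $\Po^t(\mu)$ is analytic. The open set $G$ of these points does not depend on $t$, and it contains the polynomial hull of each of its compact subsets.
\item Let $G_1,G_2,\dots$ be the components of $G$. Put $\mu_i=\mu|G_i$ and $\mu_0=\mu|(\C^n\setminus G)$. Then
\[ \Po^t(\mu)=\Po^t(\mu_0)\oplus\bigoplus_{i\ge1}\Po^t(\mu_i), \]
and $\Po^t(\mu_0)$ has no bounded point evaluations.
\item For $i\ge1$, the set of bounded point evaluations for $\Po^t(\mu_i)$ is $G_i$. The map $f\mapsto\hat f$ is one-to-one on $\Po^t(\mu_i)$, and it is an isometric algebra isomorphism of $\Po^t(\mu_i)\cap L^\infty(\mu_i)$ onto $H^\infty(G_i)$. In particular, the only characteristic functions in $\Po^t(\mu_i)$ are $0$ and $1$.
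\end{enumerate}
\end{thmA}

\subsection{Work of Khrushchev and Malman, and measures in the ball}

Once a decomposition exists, one wants to find its pieces. The classical case is that of a weighted area measure on $\D$ plus a weight on the circle. The \emph{splitting problem}, studied by Khrushchev \cite{Kh} and by Kriete and MacCluer \cite{KM} among others, asks how much of the circle belongs to the Lebesgue summand. Building on \cite{Kh}, Malman \cite{M1} found the answer when the measure is $(1-|z|)^\alpha dA$ plus arc length on a set $E$. The part of $E$ which stays attached to the disk, its \emph{core}, is the largest part that can be exhausted by Beurling--Carleson sets. The rest, the \emph{residual}, splits off. General weights on the circle are treated in \cite{M2,BM,M3}.

Let $\B$ be the unit ball of $\C^n$, let $S$ be its boundary with normalized surface measure $\sigma$, and put $\rho(z)=1-|z|^2$. We consider measures on $\cB$ of the form
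\begin{equation}\label{form}
d\mu=v\,dV+w\,d\sigma,\qquad 0\le v\le C\rho^{-\beta},\quad 0\le w\le C,
\end{equation}
where $0\le\beta<1$. A function on $\B$ has an \emph{admissible limit} at $\zeta\in S$ if it has a limit at $\zeta$ within each Kor\'anyi region
\[ \Gamma_A(\zeta)=\{z\in\B:|1-\langle z,\zeta\rangle|<A\rho(z)\},\qquad A\ge1. \]
The next theorem provides both the decomposition and the boundary values. We keep Malman's names for the two parts of the sphere.

\begin{thmB}
Let $\mu$ have the form \eqref{form}, and assume that every point of $\B$ is a bounded point evaluation for $\Po^1(\mu)$. Then $\{w>0\}$ has a partition into sets $\core(\mu)$ and $\res(\mu)$ with the following properties.
\begin{enumerate}[(i)]
\item If $0<t<\infty$ and $f\in\Po^t(\mu)$, then $\hat f$ has the admissible limit $f(\zeta)$ at almost every $\zeta\in\core(\mu)$.
\item If $0<t<2$ and $\mu_1=\mu|(\B\cup\core(\mu))$, then
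\[ \Po^t(\mu)=L^t(\mu|\res(\mu))\oplus\Po^t(\mu_1). \]
The first summand is the kernel of $f\mapsto\hat f$. The only characteristic functions in the second are $0$ and $1$.
\end{enumerate}
\end{thmB}

By (ii), the partition is unique up to null sets. To identify it, recall that a probability measure $\omega$ on $\cB$ is a \emph{Jensen measure} for $a$ if $\phi(a)\le\int\phi\,d\omega$ for all $\phi$ which are continuous and plurisubharmonic near $\cB$. Its \emph{entropy} is $\Ent(\omega|\mu)=\int\log(d\omega/d\mu)\,d\omega$ if $\omega\ll\mu$, and $+\infty$ otherwise.

\begin{thmC}
Let $\mu$ have the form \eqref{form}, and let $0<t<2$.
\begin{enumerate}[(i)]
\item A point of $\B$ is a bounded point evaluation for $\Po^t(\mu)$ if and only if it has a Jensen measure of finite entropy.
\item In the setting of Theorem B, a measurable set $F\subset S$ meets $\core(\mu)$ in a null set if and only if $\omega(F)=0$ for every Jensen measure $\omega$ for the origin which has finite entropy.
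\end{enumerate}
\end{thmC}

After a dilation, part (i) also describes the set $G$ of Theorem A.

\subsection{Application: smooth Cauchy integrals in the ball}

Khrushchev \cite{Kh} showed that a closed subset of the circle carries a non-zero function with a smooth Cauchy integral exactly when it contains a Beurling--Carleson set of positive length. The closure of these functions was found in \cite{M1}. In the ball, the Cauchy integral is
\[ C_g(z)=\int_S\frac{g(\zeta)}{(1-\langle z,\zeta\rangle)^n}\,d\sigma(\zeta). \]
For a measurable set $E\subset S$, consider the Jensen measures for the origin of the form $k\sigma+\omega'$, where $k=0$ off $E$, the measure $\omega'$ is carried by $\B$, and
\begin{equation}\label{BC}
\int_S k\log k\,d\sigma+\int_\B\log\frac1\rho\,d\omega'<\infty.
\end{equation}
Let $\core(E)$ be the essential union of the corresponding sets $\{k>0\}$.

\begin{corD}
Let $E\subset S$ be measurable.
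\begin{enumerate}[(i)]
\item If $d\mu=\rho^\alpha dV+1_E\,d\sigma$ with $\alpha>-1$, then $\core(\mu)=\core(E)$.
\item If $g\in L^q(E)$ for some $q>2$ and $C_g$ is H\"older continuous on $\cB$, then $g=0$ almost everywhere off $\core(E)$.
\item The functions $g\in L^\infty(E)$ with $C_g\in C^\infty(\cB)$ form a weak-star dense subspace of $L^\infty(\core(E))$.
\end{enumerate}
\end{corD}

For $n=1$, part (i) and \cite{M3} show that $\core(E)$ is the core of \cite{M1}. In this sense \eqref{BC} is the Beurling--Carleson condition of the ball.

\subsection{A comment on the exponent}

In the plane, Thomson's theorem holds for all large $t$. In higher dimensions the exponent $2$ is a true threshold.

\begin{thmE}
For every $t>2$ there is a bounded open set $X\subset\C^2$ such that, for $\mu=V|X$, the origin is a bounded point evaluation for $\Po^t(\mu)$ but no point $(0,c)$ with $c\ne0$ is.
\end{thmE}

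We have not been able to decide whether Theorem A and Theorem B(ii) hold at the endpoint $t=2$, which is the exponent used in \cite{M1}. Theorem B(i) does cover $t=2$, and Remark \ref{hilbert} gives a further partial result.

\subsection{Outline of the paper}

Section \ref{L2sec} contains the $L^2$-estimates which replace the Cauchy transform. In Section \ref{propsec} we show that one large value of a plurisubharmonic weight produces polynomials which are large at nearby points. This replaces analytic capacity. Section \ref{hardysec} proves a Hardy inequality with a dimensional constant, which separates the components of $G$ in Section \ref{Asec}. Boundary behaviour is studied by rescaling in Section \ref{bdrysec}, and Theorem B follows in Section \ref{Bsec}. Sections \ref{Csec} and \ref{Esec} contain the remaining proofs.

\subsection{Conventions and notation}

We fix $\beta\in[0,1)$ and put $d\lambda=\rho^{-\beta}dV+d\sigma$ on $\cB$, so that \eqref{form} reads $\mu\le C\lambda$. From now on, a \emph{weight} is a continuous plurisubharmonic function on a neighbourhood of $\cB$, and $\|f\|_\phi^2=\int|f|^2e^{-\phi}d\lambda$. Functions on a subset are extended by zero, and direct sums are $\ell^t$-sums.

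For $a\in\B$, let $\varphi_a$ be the standard involution of $\B$ which exchanges $a$ and $0$, and let $\lambda_a$ be the image of $\lambda$ under it. With $J(z)=\rho(a)|1-\langle z,a\rangle|^{-2}$, the formulas in \cite{Ru} give
\begin{equation}\label{mobius}
\rho\circ\varphi_a=J\rho,\qquad d\lambda_a=J^{n+1}(J\rho)^{-\beta}dV+J^nd\sigma.
\end{equation}
For fixed $a$, the measures $\lambda_a$ and $\lambda$ are comparable.

For $0<t<2$ we write $\kappa=t/(2-t)$. H\"older's inequality gives
\begin{equation}\label{holder}
\|f\|_{L^t(\mu)}\le\Big(\int|f|^2e^{-\phi}d\mu\Big)^{1/2}\Big(\int e^{\kappa\phi}d\mu\Big)^{1/(2\kappa)}.
\end{equation}
Finally, if $b,f\in\Po^t(\mu)$ and $b$ is bounded, then
\begin{equation}\label{mult}
bf\in\Po^t(\mu),\qquad\widehat{bf}=\hat b\hat f.
\end{equation}
This is clear for $f\in\Po$, and follows in general by continuity.

\section{Weighted estimates for $\db$}\label{L2sec}

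\subsection{Two classical theorems}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex open set, and let $\Phi$ be plurisubharmonic in $\Omega$.

\medskip\noindent
\emph{H\"ormander's theorem} (\cite{Ho}; see \cite{Bl} for this form). Let $\alpha$ be a $\db$-closed $(0,1)$-form with locally square-integrable coefficients. If $i\bar\alpha\wedge\alpha\le H\,i\partial\db\Phi$ for a locally bounded function $H\ge0$, then $\db u=\alpha$ has a solution with
\[ \int_\Omega|u|^2e^{-\Phi}dV\le\int_\Omega He^{-\Phi}dV. \]

\noindent
\emph{The Ohsawa--Takegoshi theorem} \cite{OT}. Let $Y$ be an affine complex subspace, possibly a point. Every holomorphic function on $\Omega\cap Y$ extends holomorphically to $\Omega$ so that its $L^2(e^{-\Phi})$-norm grows at most by a factor depending on $n$ and the diameter of $\Omega$.

\medskip
To check the hypothesis of the first theorem we use the following consequence of the Cauchy--Schwarz inequality. If $\Theta_1,\Theta_2\ge0$ and $i\bar\alpha_j\wedge\alpha_j\le H_j\Theta_j$, then $\alpha=\alpha_1+\alpha_2$ satisfies
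\begin{equation}\label{sum}
i\bar\alpha\wedge\alpha\le(H_1+H_2)(\Theta_1+\Theta_2).
\end{equation}

\subsection{Estimates up to the sphere}

Boundary estimates of the next type are due to Berndtsson \cite{Be}. We prove the version that we need by the twisting argument of Berndtsson and Charpentier \cite{BCh}, which is also used in \cite{Ch}.

\begin{lemma}\label{dbar}
There is a constant $C=C(n,\beta)$ such that, for all weights $\phi$ and all $u\in C^1(\cB)$,
\[ \inf_{p\in\Po}\|u-p\|_\phi^2\le C\int_\B|\db u|^2e^{-\phi}dV. \]
\end{lemma}

\begin{proof}
Let $F$ be the orthogonal projection of $u$ onto the holomorphic functions in $L^2(\B,e^{-\phi}dV)$, and put $U=u-F$. For $0<\epsilon<1$, define $\tau$ on $[\epsilon,2]$ by
\[ -\tau''(x)=m(x):=x^{-\beta}+\epsilon x^{-2},\qquad\tau'(2)=1,\qquad\tau(\epsilon)=\epsilon. \]
Then $1\le\tau'\le C$, $\tau(x)\le Cx$ and $m\tau\le C$, uniformly in $\epsilon$. Evaluate these functions at $x=\rho+\epsilon$ and put $\psi=-\log\tau$. Differentiation gives
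\[ i\partial\db\psi\ge\frac1\tau\,i\partial\db|z|^2+\frac1\theta\,i\partial\psi\wedge\db\psi,\qquad\theta=\frac{\tau'^2}{m\tau+\tau'^2}. \]
The function $Ue^\psi$ is orthogonal to the holomorphic functions in $L^2(e^{-\phi-\psi}dV)$. It is therefore the minimal solution of the $\db$-equation with right side $e^\psi(\db u+U\db\psi)$. By \eqref{sum} and H\"ormander's theorem,
\[ \int_\B|U|^2e^{\psi-\phi}dV\le\int_\B\big(\tau|\db u|^2+\theta|U|^2\big)e^{\psi-\phi}dV. \]
Since $(1-\theta)e^\psi=m/(m\tau+\tau'^2)\ge m/C$, it follows that
\[ \int_\B|U|^2e^{-\phi}\Big(\frac1{(\rho+\epsilon)^\beta}+\frac\epsilon{(\rho+\epsilon)^2}\Big)dV\le C\int_\B|\db u|^2e^{-\phi}dV. \]
As $\epsilon\to0$, the radial measures $\epsilon(\rho+\epsilon)^{-2}dV$ tend to a positive multiple of $\sigma$. The spherical means of $|F|^2$ increase, so $F$ is in the Hardy space $H^2$, and in the limit we obtain the required bound for $\|u-F\|_\phi^2$. The Taylor polynomials of $F$ converge to $F$ in $L^2(\lambda)$.
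\end{proof}

\begin{lemma}\label{local}
If $\phi$ is a weight and $f$ is holomorphic in $\B$, then there is $p\in\Po$ with $p(0)=f(0)$ and $\|p\|_\phi^2\le C(n,\beta)\int_\B|f|^2e^{-\phi}dV$.
\end{lemma}

\begin{proof}
Call the integral $I$. We may assume that $0<I<\infty$. Fix $\chi\in C_c^\infty(\B)$ with $\chi=1$ on $\frac12\B$. Lemma \ref{dbar}, applied to $\chi f$ and the weight $\phi+n\log(|z|^2+\epsilon)$, gives polynomials $p_\epsilon$ with
\[ \int|\chi f-p_\epsilon|^2e^{-\phi}(|z|^2+\epsilon)^{-n}d\lambda\le CI,\qquad0<\epsilon<1. \]
In particular $\|p_\epsilon\|_\phi^2\le CI$. Since $|z|^{-2n}$ is not integrable at $0$, the sub-mean value property of $|f-p_\epsilon|^2$ shows that $p_\epsilon(0)\to f(0)$ as $\epsilon\to0$. It remains to add a small constant to $p_\epsilon$.
\end{proof}

Combine Lemma \ref{local} with extension from a point, and compose with $\varphi_a$. Functions holomorphic near $\cB$ are uniform limits of polynomials, so for every weight $\phi$ and every $a\in\B$ there is $p\in\Po$ with
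\begin{equation}\label{point}
p(a)=1,\qquad\int|p|^2e^{-\phi}d\lambda_a\le C(n,\beta)\,e^{-\phi(a)}.
\end{equation}

\section{Propagation of large values}\label{propsec}

Estimate \eqref{point} is useful when $\phi(a)$ is large. For a non-negative weight it suffices that $\phi$ be large at one point near $a$. The reason is that, on a complex line, the set where $\phi$ is large must run out to the boundary.

\begin{prop}\label{propagate}
For every $L>0$ there are $\delta\in(0,1)$ and $N>0$, depending only on $L$, $n$ and $\beta$, with the following property. If $\phi\ge0$ is a weight, and $a,b\in\B$ satisfy $|\varphi_a(b)|\le\delta$ and $\phi(b)\ge N$, then there is $p\in\Po$ with
\[ |p(a)|\ge L,\qquad\int|p|^2e^{-\phi}d\lambda_a\le1. \]
\end{prop}

\begin{proof}
We may assume that $a=0$ and that $b$ lies in the disk $\D\times\{0\}$, which we identify with $\D$. Let $M$ be large and put $N=2M+1$. We first show that, if $\delta$ is small in terms of $M$, there is a subharmonic function $u$ on $\D$ with
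\begin{equation}\label{usub}
u(0)\ge M,\qquad u(\xi)\le\phi(\xi)+\log(1/|\xi|).
\end{equation}

If $\phi(0)\ge N$, take $u=\phi$. Otherwise let $\Omega$ be the component of $\{\xi\in\D:\phi(\xi)<N\}$ which contains $0$. It is simply connected by the maximum principle, and it omits $b$. Let $h$ be harmonic in $\Omega$ with boundary values $\min(2M,\log(1/|\xi|))$. This expression is superharmonic, so it majorizes $h$ in $\Omega$. By Beurling's projection theorem \cite[Chapter III]{GM}, the harmonic measure at $0$ of $\partial\Omega\cap\{|\xi|\ge R\}$ is at most $C\sqrt{\delta/R}$. Taking $R=e^{-2M}$ and $\delta$ small, we get $h(0)\ge M$.

Put $u=\max(\phi,h)$ in $\Omega$ and $u=\phi$ elsewhere. On $\partial\Omega\cap\D$ we have $\phi=N>2M$, so $u=\phi$ near this set. Hence $u$ is subharmonic, and \eqref{usub} holds because $\phi\ge0$.

Apply the Ohsawa--Takegoshi theorem in $\D$ to the function $u(\eta^2)$ and the point $0$. The even part of the extension of the value $1$ has the form $f(\eta^2)$, with $f(0)=1$, and
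\[ \int_\D|f|^2e^{-\phi}dA\le\int_\D|f|^2e^{-u}\frac{dA}{|\xi|}=2\int_\D|f(\eta^2)|^2e^{-u(\eta^2)}dA(\eta)\le Ce^{-M}. \]
Extend $f$ from $\D$ to $\B$ by the same theorem, and apply Lemma \ref{local}. We get $p\in\Po$ with $p(0)=1$ and $\|p\|_\phi^2\le Ce^{-M}$. For large $M$, a multiple of $p$ is as required.
\end{proof}

\begin{prop}\label{open}
Let $\mu\le C\lambda$ and $0<t<2$, and let $a\in\B$ be a bounded point evaluation for $\Po^t(\mu)$. Then the weights $\phi\ge0$ which satisfy
\begin{equation}\label{budget}
\int e^{\kappa\phi}d\mu\le\|\mu\|+1
\end{equation}
are uniformly bounded in a neighbourhood of $a$. Moreover, $a$ is an analytic bounded point evaluation for $\Po^s(\mu)$ for every $s>0$.
\end{prop}

\begin{proof}
By \eqref{holder}, there is $L$ such that $|p(a)|<L$ whenever $\phi$ satisfies \eqref{budget} and $\int|p|^2e^{-\phi}d\lambda_a\le1$. By Proposition \ref{propagate}, each such $\phi$ is smaller than $N$ on $\{|\varphi_a|\le\delta\}$. For the last statement, take $\phi=(s/\kappa)\log^+|p|$ with $\|p\|_{L^s(\mu)}\le1$.
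\end{proof}

\section{A Hardy inequality for sublevel sets}\label{hardysec}

In this section $D=\{\Psi<0\}$, where $\Psi$ is continuous and plurisubharmonic in all of $\C^n$, and we assume that $D\subset\B$. We write $d_D(z)$ for the distance from $z$ to the complement of $D$. It is essential that the constants below do not depend on $\Psi$.

\begin{lemma}\label{hardy}
If $h\in W^{1,2}$ has compact support in $D$, then
\[ \int_D\frac{|h|^2}{d_D^2}\,dV\le C(n)\int_D|\nabla h|^2dV. \]
\end{lemma}

\begin{proof}
For $z\in D$ and $\xi\in\C^n$, let $1/\ell_z(\xi)$ be the supremum of those $r$ for which $z+r\D\xi\subset D$. By the maximum principle, the intersection of $D$ with a complex line has simply connected components. In a bounded simply connected planar domain, the inequality of the lemma holds with constant $16$, by a theorem of Ancona \cite{An}. Integrating over the lines parallel to $\xi\in S$, we get
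\begin{equation}\label{slice}
\int_D|h(z)|^2\ell_z(\xi)^2dV(z)\le16\int_D|\nabla h|^2dV.
\end{equation}
Since $D$ is pseudoconvex, $\log\ell_z$ is plurisubharmonic \cite[Section I.7]{De}. Thus $\ell_z^2$ is subharmonic and homogeneous of degree $2$. The sub-mean value inequality on balls of radius $1$ gives
\[ d_D(z)^{-2}=\sup_S\ell_z^2\le C(n)\int_S\ell_z^2\,d\sigma. \]
Now integrate \eqref{slice} over $\xi\in S$.
\end{proof}

Let $B$ be a closed ball whose concentric double $2B$ lies in $D$. Let $\psi$ be the \emph{relative extremal function} of $B$ in $D$, that is, the supremum of the plurisubharmonic functions on $D$ which are at most $0$ on $D$ and at most $-1$ on $B$. The components of $D$ are hyperconvex. By the theory of Bedford and Taylor (\cite{BT}, \cite[Chapter 4]{Kl}), $\psi$ is continuous and plurisubharmonic, takes values in $[-1,0]$, and tends to $0$ at $\partial D$. Its Monge--Amp\`ere mass $\int_D(dd^c\psi)^n$ is the relative capacity of $B$ in $D$. This is at most the capacity of $B$ in the interior of $2B$, which depends only on $n$.

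\begin{prop}\label{energy}
For $0<s<1/3$ we have
\[ \int_{\{\psi<-3s\}}d_D^{-2}\,dV\le C(n)\,s^{-n-1}. \]
\end{prop}

\begin{proof}
Put $\psi'=\max(\psi,s(|z|^2-2))$ and $h=\psi'-\psi$. Then $0\le h\le1$, the function $h$ is in $W^{1,2}$ and has compact support in $D$, and $h\ge s$ on $\{\psi<-3s\}$. Integration by parts gives
\[ \int h\big[(dd^c\psi)^n-(dd^c\psi')^n\big]=\sum_{j=0}^{n-1}\int dh\wedge d^ch\wedge(dd^c\psi)^j\wedge(dd^c\psi')^{n-1-j}. \]
The left side is at most $C(n)$, and all measures on the right are positive. On the open set $\{h>0\}$ we have $dd^c\psi'=s\,dd^c|z|^2$, and $\nabla h=0$ almost everywhere outside this set. The term $j=0$ therefore shows that $\int|\nabla h|^2dV\le C(n)s^{1-n}$. Apply Lemma \ref{hardy}.
\end{proof}

\section{Proof of Theorem A}\label{Asec}

After a dilation, $\mu$ is supported in $\frac12\cB$. Then $\mu\le C\lambda$, and all bounded point evaluations lie in $\frac12\cB$. By Proposition \ref{open} they are analytic and independent of $t\in(0,2)$. If $K\subset G$ is compact, then $\sup_K|p|\le C\|p\|_{L^t(\mu)}$ for $p\in\Po$, so the polynomial hull of $K$ lies in $G$. This proves (i).

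For the other parts we approximate in two steps. We pass from $G$ to a sublevel set of a weight, and from there to the ball. The second step is the following lemma.

\begin{lemma}\label{runge}
Let $\phi\ge0$ be a smooth weight, $k\ge2$, and $D=\{z\in\B:\phi(z)<k\}$. For every holomorphic $f\in L^2(D)$ there is a holomorphic function $F$ on $\B$ with
\[ \int_\B|F-1_Df|^2e^{-\phi}dV\le Ce^{-k/2}\int_D|f|^2dV, \]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Take a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,k-2]$, $\chi=0$ on $[k-1,\infty)$ and $|\chi'|\le2$. Put $\Phi=\frac12\phi+\frac12\log(1+e^{\phi-k})$. Then $\phi/2\le\Phi\le\phi+1$, and $i\partial\db\Phi\ge c\,i\partial\phi\wedge\db\phi$ where $k-2\le\phi\le k-1$. H\"ormander's theorem gives a solution of $\db u=f\chi'(\phi)\db\phi$ in $\B$ with
\[ \int_\B|u|^2e^{-\Phi}dV\le Ce^{-k/2}\int_D|f|^2dV. \]
Take $F=\chi(\phi)f-u$.
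\end{proof}

\begin{prop}\label{approx}
Let $G'$ be a component of $G$, and let $f\in H^\infty(G')$ be extended by zero. Then there are polynomials which converge to $f$ both in $L^t(\mu)$ and locally uniformly in $G$.
\end{prop}

\begin{proof}
\emph{Step 1: sublevel sets which converge to $G$.}
For each integer $k\ge2$, choose a finite $1/k$-dense subset $\{a_j\}$ of $\cB\setminus G$. The points $a_j$ are not bounded point evaluations. So we can find $p_j\in\Po$ with $\sum_j\int|p_j|^td\mu\le1$ and with $|p_j(a_j)|$ so large that
\[ \phi_k=\frac t{2\kappa}\log\Big(1+\sum_j|p_j|^2\Big) \]
is at least $k$ at every $a_j$. The weights $\phi_k$ satisfy \eqref{budget}, so by Proposition \ref{open} they are locally uniformly bounded in $G$. The sets $D_k=\{z\in\B:\phi_k<k\}$ are of the type considered in Section \ref{hardysec}. Each compact subset of $G$ lies in $D_k$ for large $k$, and
\begin{equation}\label{dist}
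d_{D_k}\le d_G+1/k\quad\text{on }G.
\end{equation}

\emph{Step 2: approximation on $D_k$.}
We claim that there are holomorphic functions $f_k$ on $D_k$ such that $1_{D_k}f_k\to f$ in $L^2(\B,dV)$. Assume that $|f|\le1$, and fix $\epsilon>0$. Choose $r>0$ so that the compact set $K=\{z\in G':d_G(z)\ge r\}$ satisfies $V(G'\setminus K)<\epsilon$.

Fix a closed ball $B$ with $2B\subset G'$, and a connected open set $W$ with $K\cup2B\subset W\Subset G'$. For large $k$ we have $W\subset D_k$. Let $\psi_k$ be the relative extremal function of $B$ in $D_k$. On $W$ it is majorized by the regularized relative extremal function of $B$ in $W$, which is strictly negative. Hence there is $s\in(0,1/6)$ such that $\psi_k\le-6s$ on $K$ for all large $k$.

Let $\theta:\mathbb R\to[0,1]$ be smooth, with $\theta=1$ on $(-\infty,-6s]$, $\theta=0$ on $[-3s,\infty)$ and $|\theta'|\le1/s$. For $\gamma>0$, define
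\[ \eta=1_{G'}\big(1-\gamma\log^+(r/d_G)\big)^+. \]
This Lipschitz function equals $1$ on $K$ and has compact support in $G'$. For large $k$ its support lies in $D_k$, and there $|\nabla\eta|\le\gamma/d_G\le2\gamma/d_{D_k}$ by \eqref{dist}. The function $\eta\,\theta(\psi_k)f$ equals $f$ on $K$, so its squared $L^2$-distance from $f$ is less than $\epsilon$. Its $\db$-derivative is
\[ \alpha=f\theta(\psi_k)\db\eta+f\eta\,\theta'(\psi_k)\db\psi_k. \]
The function $\Phi=|z|^2+e^{\psi_k/s}$ takes values in $[0,2]$, and
\[ i\partial\db\Phi\ge i\partial\db|z|^2+s^{-2}e^{\psi_k/s}\,i\partial\psi_k\wedge\db\psi_k. \]
By \eqref{sum}, H\"ormander's theorem applies in $D_k$ with
\[ H=|\nabla\eta|^2\,1_{\{\psi_k<-3s\}}+e^6\,1_{G'\setminus K}. \]
By Proposition \ref{energy}, it gives a solution of $\db u=\alpha$ with
\[ \int_{D_k}|u|^2dV\le C(n)\big(\gamma^2s^{-n-1}+\epsilon\big). \]
Choose $\gamma^2=\epsilon s^{n+1}$. For all large $k$, the holomorphic function $\eta\,\theta(\psi_k)f-u$ on $D_k$ is then within $C(n)\sqrt\epsilon$ of $f$ in $L^2(\B,dV)$. As $\epsilon$ was arbitrary, the claim follows.

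\emph{Step 3: approximation on $\B$.}
Lemma \ref{runge} gives holomorphic functions $F_k$ on $\B$ with $\int_\B|F_k-f|^2e^{-\phi_k}dV\to0$. By \eqref{holder} and \eqref{budget}, $F_k\to f$ in $L^t(\mu)$. The convergence is locally uniform in $G$, because the $\phi_k$ are locally uniformly bounded there. Finally, approximate $F_k$ by polynomials uniformly on $\frac12\cB$.
\end{proof}

\begin{proof}[Proof of Theorem A, parts (ii) and (iii)]
By Proposition \ref{approx}, the function $e_i=1_{G_i}$ lies in $\Po^t(\mu)$, and $\hat e_i=1_{G_i}$ on $G$. By dominated convergence, $e_0=1-\sum_{i\ge1}e_i$ lies in $\Po^t(\mu)$ too, and $\hat e_0=0$. By \eqref{mult}, $e_i\Po^t(\mu)=\Po^t(\mu_i)$ is a subspace of $\Po^t(\mu)$ for each $i\ge0$. This gives the direct sum.

A bounded point evaluation for $\Po^t(\mu_i)$ is also one for $\Po^t(\mu)$, so it lies in some $G_j$. If $j\ne i$, the polynomials which approximate $e_j$ tend to $1$ on $G_j$ and to $0$ in $L^t(\mu_i)$, which is impossible. Conversely, if $a\in G_i$, then $|p(a)|=|\widehat{e_ip}(a)|\le C\|p\|_{L^t(\mu_i)}$. This identifies the bounded point evaluations of all the pieces.

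Let $i\ge1$. The map $f\mapsto\hat f$ is one-to-one on $\Po^t(\mu_i)$, since $\hat f=f$ almost everywhere with respect to $\mu_i$. If $f$ is bounded and $a\in G_i$, then \eqref{mult} gives $|\hat f(a)|^m\le C_a\|f\|_{L^\infty(\mu_i)}^m$ for all $m$. Hence $\sup_{G_i}|\hat f|=\|f\|_{L^\infty(\mu_i)}$. Every element of $H^\infty(G_i)$ arises in this way, by Proposition \ref{approx}.
\end{proof}

\section{Annihilating measures and admissible regions}\label{bdrysec}

The next proposition is the main step towards Theorem B. In one variable, an annihilating measure yields a Cauchy formula when it is applied to difference quotients. We obtain an approximate formula of this kind in the complex normal direction. The point is that, at depth $r$, a cut-off in the other directions has gradient of order $r^{-1/2}$ rather than $r^{-1}$.

\begin{prop}\label{boundary}
Let $0\le\phi_1\le\phi_2\le\dots$ be weights which converge locally uniformly in $\B$, and let $\phi:\cB\to[0,\infty]$ be their pointwise limit. Suppose that
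\[ \int|g|^2e^\phi d\lambda<\infty\qquad\text{and}\qquad\int pg\,d\lambda=0,\quad p\in\Po. \]
Then, for almost every $\zeta\in S$ with $g(\zeta)\ne0$, the function $\phi$ is bounded in every region $\Gamma_A(\zeta)$.
\end{prop}

\begin{proof}
\emph{Step 1: a vector field.}
By Lemma \ref{dbar},
\[ \Big|\int ug\,d\lambda\Big|^2\le C\int_\B|\db u|^2e^{-\phi_k}dV,\qquad u\in C^1(\cB), \]
with $C$ independent of $k$. So this functional is represented by a $\C^n$-valued function $T_k$ acting on $\db u$, with $\int|T_k|^2e^{\phi_k}dV\le C$. Let $T$ be a weak limit point of $(T_k)$ in $L^2(dV)$. Then $\int|T|^2e^{\phi_j}dV\le C$ for every $j$, and therefore
\begin{equation}\label{field}
\int ug\,d\lambda=\int_\B T\cdot\db u\,dV\quad\text{for }u\in C^1(\cB),\qquad\int_\B|T|^2e^\phi dV<\infty.
\end{equation}

\emph{Step 2: the choice of $\zeta$.}
Put $m=2n+2$ and
\[ K_r(z)=r^{-n}\Big|1+\frac{1-\langle z,\zeta\rangle}r\Big|^{-m},\qquad0<r<1. \]
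For almost every $\zeta\in S$ we have, as $r\to0$,
\begin{gather}
\int_S|g-g(\zeta)|K_r\,d\sigma\to0,\qquad\sup_r\int_S|g|^2e^\phi K_r\,d\sigma<\infty,\label{leb}\\
\int_\B\big(|T|^2+|g|^2\rho^{-\beta}\big)e^\phi K_r\,dV\to0.\label{thin}
\end{gather}
Indeed, \eqref{leb} follows from the differentiation and maximal theorems for non-isotropic balls \cite[Chapter 5]{Ru}. For \eqref{thin}, let $\nu$ be any finite positive measure on $\B$ with no mass at $0$. Since $|1-\langle z/|z|,\zeta\rangle|\le2|1-\langle z,\zeta\rangle|$, the integral $\int K_r\,d\nu$ is dominated by the maximal function of the radial projection of $\nu$. The part of $\nu$ on a compact subset of $\B$ contributes $O(r^{m-n})$, and the rest can be given arbitrarily small mass. The weak type inequality thus shows that $\int K_r\,d\nu\to0$ for almost every $\zeta$.

Fix such a point with $g(\zeta)\ne0$. After a rotation, $\zeta=(1,0,\dots,0)$. Suppose, for a contradiction, that $\phi$ is unbounded in $\Gamma=\Gamma_A(\zeta)$.

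\emph{Step 3: rescaling.}
For each large integer $M$, let $b_M$ maximize $\rho$ on $\{z\in\overline\Gamma\cap\B:\phi(z)\ge M\}$, and put $r=r_M=\rho(b_M)$. Then $r\to0$. Introduce the coordinates
\[ x=\frac{1-z_1}r,\qquad y=\frac{(z_2,\dots,z_n)}{\sqrt r}. \]
When $n=1$, the variable $y$ and the cut-off $\chi$ below are omitted. On $\cB$ we have $\Re x\ge0$, $|y|^2\le2|x|$ and $K_r=r^{-n}|1+x|^{-m}$. Also
\[ \rho/r=\rho_0-r|x|^2,\qquad\text{where }\rho_0(x,y)=2\Re x-|y|^2. \]
Along a subsequence, the coordinates of $b_M$ converge to a point $(x_0,y_0)$ with $\rho_0(x_0,y_0)=1$ and $|x_0|\le A$. The open set
\[ U=\{(x,y):\rho_0>1,\ |x|<A\rho_0\} \]
is convex. Each compact subset of $U$ lies, for large $M$, in $\Gamma\cap\{\rho>r\}$. On that set $\phi<M$, by the choice of $b_M$.

Let $L$ be a large number, and take $\delta$ and $N$ from Proposition \ref{propagate}. Let $a_M$ be the point with coordinates $(x_0+\delta,y_0)\in U$. By \eqref{mobius}, $|\varphi_{a_M}(b_M)|\to\delta/(1+\delta)<\delta$. Choose $k=k(M)$ with $\phi_k(b_M)\ge M-1$, and put
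\[ \psi_M=(\phi_k-M+N+1)^+. \]
This weight satisfies $\psi_M(b_M)\ge N$. For large $M$ we have $\psi_M\le\phi$ everywhere, and $\psi_M\le N+1$ on any given compact subset of $U$. Proposition \ref{propagate} gives $p_M\in\Po$ with $|p_M(a_M)|\ge L$ and $\int|p_M|^2e^{-\psi_M}d\lambda_{a_M}\le1$.

On $\cB$ we have $|1-\langle z,a_M\rangle|\le C_Ar|1+x|$. So the function $J$ in \eqref{mobius} is at least $c_Ar^{-1}|1+x|^{-2}$. Since $J\rho\le1$, $\beta<1$ and $\|\lambda_{a_M}\|=\|\lambda\|$, we conclude that
\begin{equation}\label{norm}
\int(1+|p_M|^2)e^{-\psi_M}K_r\,\big(d\lambda+r^{-1}dV\big)\le C_A
\end{equation}
for large $M$, where the integral is over $\cB$ and $C_A$ does not depend on $L$. In the new coordinates, $r^{-1}K_r\,dV$ is $|1+x|^{-m}$ times Lebesgue measure. Hence the $p_M$ are locally uniformly bounded in $U$. Along a further subsequence they converge to a holomorphic function $f$ on $U$ with
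\begin{equation}\label{large}
|f(x_0+\delta,y_0)|\ge L.
\end{equation}

\emph{Step 4: a Cauchy formula.}
Fix a smooth function $\chi(y)\ge0$ with integral $1$, radial about $y_0$ and supported in a ball on which $|y|^2\le|y_0|^2+1/4$. Define
\[ H_M(\xi)=r^{-n}\int_S\frac{\chi(y)\,p_M(x,y)}{(x-\xi)(1+x)^m}\,g\,d\sigma,\qquad\xi\in\Pi:=\{\xi:\rho_0(\xi,y_0)>1\}. \]
If $y\in\supp\chi$ and $|x-\xi|\le1/4$, then $\rho_0(x,y)>1/4$, whereas $\rho_0=r|x|^2$ on $S$. So for $\xi$ in a compact subset of $\Pi$ and $M$ large, we have $|x-\xi|>1/4$ in the integral. By \eqref{leb}, \eqref{norm} and the Cauchy--Schwarz inequality, $|H_M(\xi)|\le C_0$, with $C_0$ independent of $L$. Along a subsequence, $H_M$ converges to a holomorphic function $H$ on $\Pi$ with $|H|\le C_0$.

Now fix a real $\xi$ so large that $\{|x-\xi|\le1\}\times\supp\chi\subset U$. The function
\[ Q_M=\frac{p_M(x,y)-p_M(\xi,y)}{(x-\xi)(1+x)^m} \]
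is holomorphic near $\cB$. At points of $\cB$ with $y\in\supp\chi$, it satisfies
\[ |Q_M|\le C(1+|p_M|)|1+x|^{-m} \]
with $C$ independent of $M$. This follows from the local boundedness of $p_M$ in $U$, directly if $|x-\xi|\ge1$ and by the maximum principle otherwise. Apply \eqref{field} to $u=\chi(y)Q_M$. In the original coordinates, $|\db u|\le Cr^{-1/2}|Q_M|$. Therefore
\[ r^{-n}\Big|\int_Sug\,d\sigma\Big|\le C\int_\B(1+|p_M|)\big(r^{-1/2}|T|+|g|\rho^{-\beta}\big)K_r\,dV. \]
The right side tends to $0$, by \eqref{thin}, \eqref{norm} and the Cauchy--Schwarz inequality. In other words,
\[ H_M(\xi)=r^{-n}\int_S\frac{\chi(y)\,p_M(\xi,y)}{(x-\xi)(1+x)^m}\,g\,d\sigma+o(1). \]

Including the factor $r^{-n}$, the coefficient of $g$ here is $O(K_r)$. By \eqref{leb} we may replace $g$ by $g(\zeta)$. The region $|x|>R$ then contributes $O(R^{n-m})$. On bounded sets, $r^{-n}\sigma$ converges weakly to $c_n\,ds\,dV(y)$ on the surface $x=|y|^2/2+is$, $s\in\mathbb R$, where $c_n>0$. Cauchy's formula in $x$ and the mean value property in $y$ now give
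\begin{align*}
H(\xi)&=c_ng(\zeta)\int\chi(y)f(\xi,y)\int_{\mathbb R}\frac{ds}{(x-\xi)(1+x)^m}\,dV(y)\\
&=-2\pi c_n\,g(\zeta)\,\frac{f(\xi,y_0)}{(1+\xi)^m}.
\end{align*}
This holds for all large real $\xi$. By the identity theorem it holds throughout the convex set $\{\xi:(\xi,y_0)\in U\}\subset\Pi$. Taking $\xi=x_0+\delta$ and using \eqref{large}, we obtain
\[ 2\pi c_n|g(\zeta)|\,L\le C_0(A+2)^m. \]
For large $L$ this is a contradiction.
\end{proof}

\section{Proof of Theorem B}\label{Bsec}

By Proposition \ref{open}, every point of $\B$ is an analytic bounded point evaluation for $\Po^t(\mu)$, for all $t>0$. For $2<q\le\infty$, let $E_q$ be the essential union of the sets $\{\zeta\in S:h(\zeta)w(\zeta)\ne0\}$, where $h\in L^q(\mu)$ and $h\mu$ annihilates $\Po$. Clearly $E_\infty\subset E_q$.

\medskip\noindent
\emph{Boundary values on $E_q$.}
Let $h$ be such a function, and let $f\in\Po^t(\mu)$. We may assume that $t\le1$. Write $f=\sum_{j\ge0}p_j$, with $p_j\in\Po$ and $\|p_j\|_{L^t(\mu)}\le4^{-j}$ for $j\ge1$. The series converges to $f$ almost everywhere with respect to $\mu$, and to $\hat f$ in $\B$. Put
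\[ \phi_k=\frac t2\Big(1-\frac2q\Big)\log\Big(1+\sum_{j=1}^k|2^jp_j|^2\Big). \]
These weights increase, and they converge locally uniformly in $\B$. Their limit $\phi$ satisfies
\[ e^{\phi/(1-2/q)}\le1+\sum_{j\ge1}|2^jp_j|^t\in L^1(\mu). \]
Let $g=h\,d\mu/d\lambda$. H\"older's inequality gives $\int|g|^2e^\phi d\lambda\le C\int|h|^2e^\phi d\mu<\infty$, so Proposition \ref{boundary} applies. For almost every $\zeta\in S$ with $g(\zeta)\ne0$ and for every $A$, it shows that $|p_j|\le C2^{-j}$ on the closure of $\Gamma_A(\zeta)$, with $C$ independent of $j$. The series converges uniformly on this closure, so $\hat f$ has the admissible limit $\sum_jp_j(\zeta)=f(\zeta)$. Countably many functions $h$ suffice to cover $E_q$. Hence (i) holds almost everywhere on $E_q$.

\medskip\noindent
\emph{The decomposition.}
Let $1\le t<2$, and let $q>2$ be the conjugate exponent. By the Hahn--Banach theorem,
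\begin{equation}\label{HB}
L^t(\mu|(S\setminus E_q))\subset\Po^t(\mu).
\end{equation}
Every $f$ in the space on the left has $\hat f=0$. Indeed, for $a\in\B$ we have $f=\sum_j(z_j-a_j)f_j$, where the functions $f_j=f\,\overline{(z_j-a_j)}/|z-a|^2$ lie in the same space.

Apply this, with $t=1$, to the characteristic function of $S\setminus E_\infty$. By the first part of the proof, it vanishes almost everywhere on each $E_q$. So all the sets $E_q$ coincide, and we define
\begin{equation}\label{coredef}
\core(\mu)=E_q\quad(2<q\le\infty),\qquad\res(\mu)=\{w>0\}\setminus\core(\mu).
\end{equation}
By \eqref{HB}, the space $\Po^t(\mu)$ contains $L^t(\mu|\res(\mu))$ for $1\le t<2$, and by density also for $t<1$. This gives the direct sum in (ii), and $\hat f=0$ on the first summand. Conversely, if $\hat f=0$, then $f=0$ almost everywhere with respect to $\mu_1$, by (i). Finally, if $f\in\Po^t(\mu_1)$ is a characteristic function, then $\hat f^2=\hat f$ by \eqref{mult}. So $\hat f$ is the constant $0$ or $1$, and then so is $f$. \qed

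\begin{remark}\label{hilbert}
If $v\ge c>0$, for instance if $v=\rho^\alpha$ with $-1<\alpha\le0$, then a decomposition exists for $t=2$ as well. Suppose that $p_k\to f$ in $L^2(\mu)$ and $\hat f=0$. Lemma \ref{dbar}, with $\phi=0$ and $u=\bar z_jp_k$, shows that $\bar z_jf\in\Po^2(\mu)$. The kernel of $f\mapsto\hat f$ is thus invariant under all $z_j$ and $\bar z_j$, so it equals $L^2(\mu|R)$ for some $R\subset\{w>0\}$. Theorem B(i) shows that $R\subset\res(\mu)$. We do not know whether equality holds.
\end{remark}

\section{Proofs of Theorem C and Corollary D}\label{Csec}

The duality between subharmonic minorants and Jensen measures is classical \cite{Ga,CR}, and it has been used to construct holomorphic functions, for instance by Khabibullin \cite{Kha}. We need it with an exponential integral in place of a pointwise constraint.

The functional $u\mapsto\log\int e^ud\mu$ is convex and continuous on the real space $C(\cB)$. Its conjugate is $\Ent(\cdot|\mu)$ on probability measures and $+\infty$ elsewhere \cite[Section 6.2]{DZ}. Moreover,
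\begin{equation}\label{gibbs}
\int u\,d\omega\le\Ent(\omega|\mu)+\log\int e^ud\mu
\end{equation}
for probability measures $\omega$ and Borel functions $u$ which are bounded below. Fenchel's duality theorem, applied to this functional and the convex cone of weights, gives
\begin{equation}\label{dual}
\sup_\phi\Big(\phi(a)-\log\int e^\phi d\mu\Big)=\inf_\omega\Ent(\omega|\mu).
\end{equation}
Here $\phi$ runs over the weights, and $\omega$ over the Jensen measures for $a$.

\begin{proof}[Proof of Theorem C]
(i) If \eqref{dual} is finite, then the choice $\phi=t\log^+|p|$ shows that $a$ is a bounded point evaluation. Conversely, let $a$ be a bounded point evaluation and $\phi$ a weight. Apply \eqref{point} and \eqref{holder} to $\phi/\kappa$. We get $p\in\Po$ with
\[ 1=p(a)\le C\|p\|_{L^t(\mu)}\le C'\Big(e^{-\phi(a)}\int e^\phi d\mu\Big)^{1/(2\kappa)}, \]
where $C'$ does not depend on $\phi$. So \eqref{dual} is finite.

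(ii) Put $R=\res(\mu)$, and let $\omega$ be a Jensen measure for $0$ of finite entropy. By Theorem B, there are $p_k\in\Po$ with $p_k\to1-1_R$ in $L^1(\mu)$ and $p_k(0)\to1$. Use \eqref{gibbs} with $u=\log(|p_k|+e^{-N})+N1_R$. The first term of $u$ is a weight, so letting $k\to\infty$ gives
\[ N\omega(R)\le\Ent(\omega|\mu)+\log(2\|\mu\|). \]
As $N$ is arbitrary, $\omega(R)=0$. Thus $\omega|S$ is carried by $\core(\mu)$.

Conversely, let $F\subset\core(\mu)$ be a null set for all such $\omega$. The right side of \eqref{dual}, with $a=0$, is then unchanged when $\mu$ is replaced by $\mu+N\mu|F$. So there are weights $\phi_N$ with
\[ \phi_N(0)=0,\qquad\int e^{\phi_N}d\mu+N\int_Fe^{\phi_N}d\mu\le C, \]
where $C$ does not depend on $N$. Apply \eqref{point} to $\phi_N/3$, and use \eqref{holder} with $t=3/2$ for both $\mu$ and $\mu|F$. We get $p_N\in\Po$ with
\[ p_N(0)=1,\qquad\|p_N\|_{L^{3/2}(\mu)}\le C,\qquad\|p_N\|_{L^{3/2}(\mu|F)}\le CN^{-1/6}. \]
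A weak limit point $f\in\Po^{3/2}(\mu)$ has $\hat f(0)=1$ and vanishes on $F$. By Theorem B, $\hat f$ has the admissible limit $0$ almost everywhere on $F$. If $\sigma(F)>0$, then on some complex line through the origin $\hat f$ has the non-tangential limit $0$ on a set of positive length. Privalov's uniqueness theorem gives $\hat f(0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary D]
We begin with an observation. Let $k\sigma+\omega'$ be a Jensen measure as in \eqref{BC}, and let $\Lambda\ge0$ be a decreasing function on $(0,1]$ with $\int\Lambda(\rho/2)\,d\omega'<\infty$. If $d\mu=v\,dV+1_Ed\sigma$ has the form \eqref{form} and $v\ge e^{-\Lambda(\rho)}$, then
\begin{equation}\label{incl}
\{k>0\}\subset\core(\mu)
\end{equation}
up to a null set. To see this, let $\omega_z$ be normalized volume on the ball with centre $z$ and radius $\rho(z)/8$. On this ball $\rho\ge\rho(z)/2$, so
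\[ \log^+\frac{d\omega_z}{d\mu}\le C+2n\log\frac1{\rho(z)}+\Lambda(\rho(z)/2). \]
The measure $k\sigma+\int\omega_z\,d\omega'(z)$ is a Jensen measure for $0$. It has finite entropy, by the convexity of $x\log^+x$. So \eqref{incl} follows from Theorem C.

(i) The choice $\Lambda(s)=|\alpha|\log(1/s)$ in \eqref{incl} gives $\core(E)\subset\core(\mu)$. Conversely, every Jensen measure for $0$ of finite entropy satisfies \eqref{BC}. This follows from \eqref{gibbs} with $u=\epsilon1_\B\log(1/\rho)$ and $0<\epsilon<1+\alpha$. Theorem C gives the other inclusion.

(ii) Let $\gamma\in(0,1)$ be a H\"older exponent of $C_g$, and put
\[ F=\frac1{V(\B)}\Big(C_g+\frac1n\sum_jz_j\frac{\partial C_g}{\partial z_j}\Big). \]
Then $|F|\le C\rho^{\gamma-1}$. Comparing homogeneous expansions, we find that
\[ \int_Sp\,\bar g\,d\sigma=\int_Sp\,\overline{C_g}\,d\sigma=\int_\B p\,\overline F\,dV,\qquad p\in\Po. \]
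Let $d\mu=\rho^{\gamma-1}dV+1_Ed\sigma$. Define $h=\bar g$ on $E$ and $h=-\overline F\rho^{1-\gamma}$ on $\B$. Then $h\in L^q(\mu)$, and $h\mu$ annihilates $\Po$. By \eqref{coredef} and (i), $g$ vanishes almost everywhere off $\core(E)$.

(iii) By (ii), the functions in question lie in $L^\infty(\core(E))$. Suppose that $f\in L^1(\core(E))$ satisfies $\int f\bar g\,d\sigma=0$ for all of them. Fix a Jensen measure $k\sigma+\omega'$ as in \eqref{BC}. Since $\log(1/\rho)\in L^1(\omega')$, we can choose $\Lambda$ as above with $\Lambda(s)/\log(1/s)\to\infty$ as $s\to0$. Let $d\mu=e^{-\Lambda(\rho)}dV+1_Ed\sigma$.

If $h\in L^\infty(\mu)$ and $h\mu$ annihilates $\Po$, then $g=1_E\bar h$ satisfies
\[ C_g(z)=-\int_\B\frac{\overline{h(\zeta)}\,e^{-\Lambda(\rho(\zeta))}}{(1-\langle z,\zeta\rangle)^n}\,dV(\zeta). \]
All derivatives of this function are bounded in $\B$, because $|1-\langle z,\zeta\rangle|\ge\rho(\zeta)/2$. Hence $\int fh\,d\mu=0$. By the Hahn--Banach theorem, $f\in\Po^1(\mu)$. As $f=0$ in $\B$, Theorem B and \eqref{incl} show that $f=0$ almost everywhere on $\{k>0\}$. The Jensen measure was arbitrary, so $f=0$.
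\end{proof}

\section{Proof of Theorem E}\label{Esec}

The set $X$ consists of small bidisks placed at the zeros of a product of Horowitz type \cite{Hor}. Choose $\epsilon\in(0,1)$ with $2+6\epsilon<t$, and an integer $j_0$ with $2^{-j_0}\le\epsilon/10$. All indices $i,j$ below are at least $j_0$. Put
\[ n_j=2^{j^2},\qquad\theta_j=e^{-(1+2\epsilon)2^j},\qquad b_j(\xi)=1-e^{2^j}\xi^{n_j}. \]
Let $Z_j$ be the set of the $n_j$ zeros of $b_j$. They have modulus $\exp(-2^j/n_j)\ge1/2$. Define $X=\bigcup_jX_j$, where
\[ X_j=\bigcup_{\xi\in Z_j}\big\{z\in\C^2:|z_1-\xi|<\theta_j/n_j,\ |z_2|<e^{-\epsilon2^j}\big\}. \]
On $X_j$ we have $|z_1|\le e^{-1/n_j}$. Since $n_i/n_{i-1}=2^{2i-1}$, the following estimates hold on $X_j$:
\begin{equation}\label{best}
\begin{gathered}
|b_j(z_1)|\le4\theta_j,\qquad|b_i(z_1)|\le e^{2^i+1}\quad(i<j),\\
|1-b_i(z_1)|\le e^{-2^i}\quad(i>j).
\end{gathered}
\end{equation}
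For $\xi\in Z_j$ and $i<j$ we also have $|b_i(\xi)|\ge e^{2^i-1}-1\ge e^{2^i-2}$.

\medskip\noindent
\emph{The origin is a bounded point evaluation.}
Let $B_J=\prod_{i\le J}b_i$. The estimates above give
\[ |\xi B_J'(\xi)|\ge c\,n_je^{2^j-2j},\qquad\xi\in Z_j,\quad j\le J, \]
with $c>0$ independent of $j$ and $J$. If $p\in\Po$ has degree less than that of $B_J$, then the residues of $p(\xi,0)/(\xi B_J(\xi))$ sum to zero. Hence
\[ |p(0,0)|\le C\sum_je^{2j-2^j}\max_{\xi\in Z_j}|p(\xi,0)|. \]
Each bidisk in $X_j$ has volume $\pi^2n_j^{-2}e^{-(2+6\epsilon)2^j}$. The sub-mean value property of $|p|^t$ therefore gives
\[ |p(0,0)|\le C\|p\|_{L^t(\mu)}\sum_jn_j^{2/t}\exp\Big(2j-\Big(1-\frac{2+6\epsilon}t\Big)2^j\Big), \]
and the series converges.

\medskip\noindent
\emph{The points $(0,c)$, $c\ne0$, are not.}
Define $\gamma\in(1,2)$ by $\gamma/(2-\gamma)=1+\epsilon$. For $J\ge j_0$, put
\[ k_i=\lceil\gamma^{J-i}\rceil,\qquad P_J=\prod_{i\le J}b_i^{k_i}. \]
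Then $P_J(0)=1$, the exponents $k_i$ are non-increasing, and
\[ \sum_{i<j}k_i2^i\le\big((1+\epsilon)\gamma^{J-j}+1\big)2^j,\qquad j\le J+1. \]
On $X_j$ with $j\le J$, the estimates \eqref{best} and the choice of $j_0$ give
\begin{align*}
\log|P_J(z_1)|&\le(1+2^{-j_0})\sum_{i<j}k_i2^i-k_j\big((1+2\epsilon)2^j-3\big)\\
&\le2^{j+1}-\frac\epsilon2\gamma^{J-j}2^j\le2^{j+1}-\frac\epsilon2\gamma^J.
\end{align*}
On $X_j$ with $j>J$, they give $\log|P_J(z_1)|\le2\sum_{i\le J}k_i2^i\le6\cdot2^j$. Fix an integer $m\ge7/\epsilon$. Then
\[ \sup_X|z_2^mP_J(z_1)|\le\max\big(e^{-\epsilon\gamma^J/2},e^{-2^J}\big)\to0\qquad\text{as }J\to\infty, \]
while all these polynomials take the value $c^m$ at $(0,c)$. \qed

\end{document}
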